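# Base forests of forest-based networks: an exact characterization, and the two-root problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber, Moulton and Scholz proved that no binary network on four or more leaves has every forest as a base forest. We determine exactly which families of forests can be base forests of one binary network. It follows that any two forests can share a network while three need not. We also find the maximum number of base forests of a binary network, and the minimum number of networks needed to cover all forests. Finally, we strengthen their characterization of proper forest-based networks with two roots. Recognition is fixed-parameter tractable in the number of leaves, and it is NP-complete even for binary networks.

## 1. Introduction

### Definitions

We follow [1]. Let $X$ be a set of $n\ge2$ elements. A *network* on $X$ is a connected directed acyclic graph, without parallel arcs, whose sinks (*leaves*) are the elements of $X$. Each vertex is one of the following:

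- a *root*, with indegree 0 and outdegree at least 2;
- a *tree vertex*, with indegree 1;
- a *hybrid*, with indegree 2 and outdegree 1.

The network is *binary* if all roots and non-leaf tree vertices have outdegree 2. The *cluster* $C_N(v)$ of a vertex $v$ is the set of leaves below $v$ in $N$.

A *subdivision forest* of $N$ is a spanning subgraph consisting of at least two disjoint rooted trees, with leaf set $X$, such that every other arc of $N$ joins two different trees. Suppressing its vertices of outdegree one gives a *base forest* of $N$. We write $\mathrm{Base}(N)$ for the set of base forests. A network with $m\ge2$ roots is *proper forest-based* if it has a base forest with $m$ components.

A *forest on $X$* will mean a collection of at least two rooted binary phylogenetic trees whose leaf sets partition $X$. Single leaves are allowed as trees. Every base forest of a binary network has this form. A *cherry* is a cluster of size two, and a *caterpillar* is a binary tree with exactly one cherry.

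### Previous results

We strengthen two principal results of [1], numbered here as in its first arXiv version.

**Universality.** There are binary networks having every binary tree on $X$ as a base tree (Hayamizu [4], Zhang [5]), even with the optimal number $O(n\log n)$ of hybrids (Bordewich and Semple [6]). In contrast, [1, Theorem 9] says that for $n\ge4$ no binary network has every forest on $X$ as a base forest. We know of no subsequent strengthening of that theorem.

**Recognition.** Theorems 7 and 8 of [1] characterize proper forest-based networks. For two roots, the condition is that some "omni-extension" of an auxiliary graph is bipartite. There may be exponentially many extensions to try.

Huber, van Iersel, Moulton and Scholz [2] showed that, for binary tree-child networks, recognition is polynomial with two roots and NP-complete with three or more. They also proved hardness for two roots when indegrees above two are allowed, and gave a fixed-parameter algorithm whose parameters include the number of hybrids.

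Lafond and Moulton [3] showed that recognizing binary forest-based networks is polynomial with two leaves, and NP-complete with three roots and three leaves. To our knowledge, the complexity of proper forest-basedness for general binary networks with two roots had not been determined.

### New results

A forest $F$ *separates* a set $A\subseteq X$ if $A$ meets at least two components of $F$. Call $A$ *$F$-admissible* if it is a cluster of $F$ or is separated by $F$. For a rooted binary phylogenetic tree $R$ on $X$, put

$$\mathcal B(R)=\{F \text{ a forest on } X:\ \text{every cluster of }R\text{ is }F\text{-admissible}\}.$$

Call a family $\mathcal F$ of forests on $X$ *realizable* if $\mathcal F\subseteq\mathrm{Base}(N)$ for some binary network $N$, with any number of roots.

**Theorem 1.** *A family $\mathcal F$ is realizable if and only if $\mathcal F\subseteq\mathcal B(R)$ for some rooted binary phylogenetic tree $R$ on $X$. Moreover:*

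1. *For every $R$ there is a binary network $U_R$ with $O(n^3)$ vertices and $\mathrm{Base}(U_R)=\mathcal B(R)$. It can be chosen to have one root, or to have two.*
2. *Given a list of forests, one can decide realizability, and construct a realizing network if there is one, in polynomial time.*

Define integers $f_i$ and $s_j$ by

$$\sum_{i\ge0}f_i\frac{z^i}{i!}=e^{1-\sqrt{1-2z}},\qquad s_j=2^{j-2}(j-2)!\sum_{i=0}^{j-2}\frac{f_i}{2^i\,i!}\quad(j\ge2).$$

**Theorem 2.**

1. *Any two forests on $X$ form a realizable family. For every $n\ge4$, some three forests do not.*
2. *The maximum number of base forests of a binary network on $X$ is exactly $M_n=s_2+\dots+s_n$. As a proportion of all forests on $X$, this is*
$$(1+o(1))\,\frac{e\sqrt\pi}{2(e-1)}\cdot\frac1{\sqrt n}.$$
3. *For $n\ge3$, the least number of binary networks whose base forests together include all forests on $X$ is $n-2$, except that it is $3$ when $n=6$.*

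Each part implies [1, Theorem 9]. The first values in part 2 are:

| $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $M_n$ | 1 | 4 | 18 | 109 | 874 |
| all forests | 1 | 4 | 22 | 161 | 1486 |

An *omnian* is a non-leaf vertex all of whose children are hybrids.

**Theorem 3.** *Let $N$ be a network, not necessarily binary, with two roots, $n$ leaves and vertex set $V$. Let $k$ be the number of hybrids minus the number of omnians. Then $k\le n-2$, and the following hold.*

1. *If $k<0$, then $N$ is not proper forest-based. Otherwise there is an explicit list of at most $8^k$ 2-CNF formulas, each of size $O(|V|)$, such that $N$ is proper forest-based if and only if one of them is satisfiable. This can be decided in time $O(8^k|V|)$. For binary $N$, one can replace $8^k$ by $2^k$.*
2. *Deciding whether $N$ is proper forest-based is NP-complete, even for binary $N$. Under the Exponential Time Hypothesis (ETH), the binary case has no $2^{o(|V|)}$-time algorithm, and hence no $2^{o(k)}|V|^{O(1)}$-time algorithm.*

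Thus with two roots and any fixed number of leaves, recognition takes linear time. This fails for three roots unless P = NP, by [3], because a forest-based network with three roots and three leaves is necessarily proper.

## 2. The condition in Theorem 1 is necessary

Call a set *$\mathcal F$-admissible* if it is $F$-admissible for every $F\in\mathcal F$.

**Lemma 4.** *If $F\in\mathrm{Base}(N)$, then $C_N(v)$ is $F$-admissible for every vertex $v$.*

*Proof.* Fix a subdivision forest giving $F$, and suppose that $C_N(v)$ lies in one of its trees, $T$. Every vertex $u$ below $v$ in $N$ has a directed path in the subdivision forest to a leaf. That leaf belongs to $C_N(v)$, so $u\in T$.

Arcs outside the subdivision forest join different trees. Hence all arcs between vertices below $v$ belong to $T$. So $C_N(v)=C_T(v)$, which is a cluster of $F$. ∎

The next lemma extends the lowest-vertex argument used for [1, Theorem 9] from single leaves to blocks of leaves.

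**Lemma 5.** *Let $\mathcal F$ be realizable. In any partition of $X$ into at least two $\mathcal F$-admissible blocks, some two blocks have an $\mathcal F$-admissible union.*

*Proof.* Let $N$ be binary with $\mathcal F\subseteq\mathrm{Base}(N)$. Call a vertex *pure* if its cluster lies in one block. If every vertex were pure, the two ends of each arc would determine the same block. This is impossible, since $N$ is connected and there are at least two blocks.

By acyclicity, there is an impure vertex $v$ whose children are all pure. It has exactly two children, and their clusters lie in distinct blocks $A$ and $B$. Thus $C=C_N(v)$ is contained in $A\cup B$ and meets both blocks.

Suppose that $F\in\mathcal F$ does not separate $A\cup B$. Then $A$ and $B$ are clusters of $F$, and so is $C$ by Lemma 4. Two intersecting clusters of a forest are nested. Since $C$ meets $A$ but is not contained in it, $A\subseteq C$. Likewise $B\subseteq C$. Therefore $A\cup B=C$ is a cluster of $F$. ∎

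Start with the partition into singletons, which are always admissible. Repeatedly merge any two blocks whose union is $\mathcal F$-admissible. If $\mathcal F$ is realizable, Lemma 5 shows that this reaches the single block $X$, whatever choices are made. Whenever it reaches $X$, the merges define a binary tree $R$ with $\mathcal F\subseteq\mathcal B(R)$.

This procedure takes polynomial time. To finish Theorem 1, it remains to construct $U_R$ in polynomial time.

## 3. The construction

### 3.1 Wires and runs

We build networks upwards from the leaves. A *wire* is an arc that has a head but no tail yet. Initially one wire enters each leaf. There are two operations.

- To **fork** a wire, make a new hybrid its tail. The outputs are two new wires entering that hybrid.
- To **join** two wires with distinct heads, make a new vertex their common tail. The output is one new wire entering that vertex.

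At the end, the remaining wires will be outputs of joins. We delete them, so their heads become roots.

Fix a forest $F$. Two clusters of $F$ are *siblings* if they belong to the two children of one vertex.

A *run* for $F$ follows the construction and labels the wires. Each wire has a *type*, which is a component of $F$. Each wire is either *dead* or *live*, and a live wire *carries* a cluster of its type. Initially the wire entering $x$ carries $\{x\}$. The permitted steps are these.

- **(F)** Fork a live wire carrying $A$. One output, of our choice, carries $A$. The other is dead and has the same type.
- **(J1)** Join a live wire carrying $A$ with a dead wire of a different type. The output carries $A$.
- **(J2)** Join live wires carrying siblings $A$ and $B$. The output carries $A\cup B$.
- **(K)** At any time, *kill* a wire carrying the whole leaf set of a component. It becomes dead and keeps its type.

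A run is *complete* if every operation of the construction obeys these rules and all wires remaining at the end are dead. The rules preserve the following invariant.

> **(I)** For each component $T$ of $F$, either the clusters on the current live wires of type $T$ partition the leaf set of $T$, or there are no such wires.

**Lemma 6.** *If the construction of a network $N$ has a complete run for $F$, then $F\in\mathrm{Base}(N)$.*

*Proof.* Give each vertex the type of the wires entering it. Keep precisely the arcs that were live when they received their tails. By the rules, kept arcs join vertices of equal type, and all other arcs join vertices of different types.

Every non-leaf vertex has a kept outgoing arc. When a vertex is created, exactly one live wire enters it. So the kept arcs form a spanning forest with leaf set $X$.

If the live wire entering a newly created vertex carries $A$, then the kept tree below that vertex gives, after suppression, the subtree of $F$ with cluster $A$. This follows by induction from (F), (J1) and (J2).

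In a complete run, a vertex is a root of the kept forest exactly when its live wire was killed. That wire carried a whole component. Hence the kept trees correspond bijectively to the components of $F$, and they are exactly the classes of vertices of equal type. Every other arc therefore joins different kept trees. ∎

### 3.2 Three gadgets

The gadgets act on two distinguished wires $r,s$, called *registers*, and on further wires, called *cells*. As in a program, an output may take over the name of an input.

- **Switch.** Fork $r$ into $r_1,r_2$, and fork $s$ into $s_1,s_2$. Set $r:=\mathrm{join}(r_1,s_1)$ and $s:=\mathrm{join}(r_2,s_2)$.
- **Visit a cell $e$.** Apply a switch. Then fork $r$ into $r_1,r_2$, and fork $s$ into $s_1,s_2$. Set
$$r:=\mathrm{join}(r_1,e),\qquad s:=\mathrm{join}(s_1,r_2),\qquad e:=s_2.$$
- **Absorb a cell $e$.** Apply a switch, and set $r:=\mathrm{join}(r,e)$. The cell disappears.

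The switch is the four-vertex path switcher also used in [3]. Routing by switches is used for universal tree-based networks in [5, 6]. The additional difficulty here is that every unused arc must join different trees.

Suppose that the registers are live and have different types. By (F) and (J1), a switch can either keep or exchange their clusters. Consequently any dead cell can be absorbed: use the switch to give $r$ a type different from that of the cell, and apply (J1).

For visits, suppose that the components of $F$ have been coloured red and blue. Wires and clusters inherit these colours.

**Lemma 7.** *Suppose that the registers carry clusters of different colours. Let $A$ be the one with the colour of the cell $e$, and let $Z$ be the other. A visit to $e$ can be run in the following ways.*

1. *If $e$ is dead, it stays dead and the registers still carry $A,Z$.*
2. *If $e$ carries $B$, then afterwards $e$ carries $A$ and the registers carry $B,Z$.*
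3. *If $e$ carries a sibling $B$ of $A$, then afterwards $e$ is dead and the registers carry $A\cup B,Z$.*

*Proof.* Use the following choices, where $\dagger_Y$ denotes a dead wire with the type of the cluster $Y$.

| Case | $(r,s)$ after switch | $r_1$ | $r_2$ | $s_1$ | $s_2$ | final $(r,s,e)$ |
|---|---|---|---|---|---|---|
| 1 | $(Z,A)$ | $Z$ | $\dagger_Z$ | $A$ | $\dagger_A$ | $(Z,A,\dagger_A)$ |
| 2 | $(Z,A)$ | $\dagger_Z$ | $Z$ | $\dagger_A$ | $A$ | $(B,Z,A)$ |
| 3 | $(A,Z)$ | $A$ | $\dagger_A$ | $Z$ | $\dagger_Z$ | $(A\cup B,Z,\dagger_Z)$ |

In case 3, the join of $r_1$ and $e$ obeys (J2). Every other join has one live and one dead input of different colours, and so obeys (J1). ∎

Call cases 1 and 2 *ordinary* visits, and case 3 a *merge*. In all cases the registers again have different colours.

A *configuration* records the unordered pair of clusters in the registers and, for each cell, either its cluster or the fact that it is dead. An ordinary visit to a fixed cell is an involution on configurations. In particular, ordinary visits to cells $i,j,j,i$, in this order, restore the configuration.

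A *sweep* performs the block of four visits $i,j,j,i$ for every ordered pair $(i,j)$ of distinct cells, in some fixed order.

**Lemma 8.** *Suppose that there are at least two cells, some cell is live, and the registers carry clusters of different colours. Then a sweep can be run so that the number of live cells decreases by one and the registers again carry clusters of different colours.*

*Proof.* Choose a live cell, of type $T$. If it carries all leaves of $T$, kill it and use ordinary visits throughout.

Otherwise, by (I), the live wires of type $T$ partition its leaves into at least two clusters. Two of these are siblings. To see this, choose a part whose vertex in $T$ has maximum depth. No part strictly contains its sibling cluster, since that part would contain the chosen one. No part lies strictly inside the sibling, by maximality of depth. So the sibling is itself a part.

Let $A,B$ be such siblings. They have the same colour, so at most one is in a register. Say $B$ is in cell $j$.

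- If $A$ is in a register, use ordinary visits until a block beginning with $j$ is reached. Merge at its first visit.
- If $A$ is in cell $i$, use ordinary visits until the block $i,j,j,i$ is reached. Its first visit, run ordinarily, moves $A$ into a register. Merge at its second visit.

In either case, the preceding blocks have restored the configuration, so the merge is available. Use ordinary visits for the rest of the sweep. ∎

### 3.3 The network $U_R$

The construction has three stages and depends only on $R$.

**Stage 1.** Define a wire $w_v$ for each non-root vertex $v$ of $R$, working upwards. For a leaf, use its initial wire. If $v$ has children $a,b$, fork $w_a$ and $w_b$, and join one output of each fork to obtain $w_v$. The other two outputs become cells.

This produces $2n-4$ cells. The wires of the two children of the root of $R$ become the registers.

**Stage 2.** Perform $n-2$ sweeps.

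**Stage 3.** Absorb every cell. For the one-root version, finish by joining the registers. For the two-root version, finish with a switch.

The two inputs of every join have distinct heads, and every tail is created after its head. Every vertex lies below a final root, and in the two-root version the roots share a child. Hence $U_R$ is a binary network. Each sweep has $O(n^2)$ vertices, so $U_R$ has $O(n^3)$ vertices and can be built in polynomial time.

**Proof that $\mathrm{Base}(U_R)\subseteq\mathcal B(R)$.** The head of $w_v$ has cluster $C_R(v)$ in $U_R$. By Lemma 4, this cluster is admissible for every base forest. The remaining cluster $X$ is separated by every forest.

**Proof that $\mathcal B(R)\subseteq\mathrm{Base}(U_R)$.** Fix $F\in\mathcal B(R)$. We use one observation.

> **(∗)** Suppose that $F$ separates $C_R(v)$, and that the component $T$ meets $C_R(v)$. Then the children of $v$ can be named $a,b$ so that $T$ meets $C_R(a)$ and some component $T'\ne T$ meets $C_R(b)$.

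Indeed, first choose $a$ so that $T$ meets $C_R(a)$. If no suitable $T'$ exists, then $C_R(b)$ lies in $T$. In that case $C_R(a)$ meets another component, and we exchange the names.

*Claim.* Let $v$ be a non-root vertex of $R$, and let $T$ be any component meeting $C_R(v)$. The part of Stage 1 that produces $w_v$ can be run so that $w_v$ is live of type $T$. If $C_R(v)$ lies in $T$, then $w_v$ can be made to carry $C_R(v)$.

We use induction; the claim is clear for leaves. Let $v$ have children $a,b$. The parts producing $w_a$ and $w_b$ are disjoint, so their runs can be chosen independently.

If $C_R(v)$ lies in $T$, then $C_R(a)$, $C_R(b)$ and their union are clusters of $F$, because $F\in\mathcal B(R)$. So $C_R(a)$ and $C_R(b)$ are siblings. By induction, $w_a$ and $w_b$ can carry them. Send both to the join and use (J2).

Otherwise apply (∗). By induction, $w_a$ and $w_b$ can be made live of types $T$ and $T'$. Send the cluster on $w_a$ to the join, and the cluster on $w_b$ to its cell. The join obeys (J1). This proves the claim.

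Since $F$ separates $X$, we may apply (∗) at the root of $R$. The claim then gives a run of Stage 1 in which the registers are live and have different types. Colour the type of one register red, and all other components blue.

There are at most $n$ live wires, so at most $n-2$ cells are live. By Lemma 8, Stage 2 can be run so that all cells end up dead. Once no cell is live, any remaining sweeps use ordinary visits. (For $n=2$ there are no cells or sweeps.)

Now absorb all cells. By (I), each register carries a whole component. In the one-root version, kill one register, apply (J1) to the final join, and kill its output. In the two-root version, run the final switch and kill both outputs. The run is complete, so $F\in\mathrm{Base}(U_R)$ by Lemma 6.

This proves Theorem 1. ∎

The two-root version also shows that the same condition characterizes the families of two-component forests that can be *proper* base forests of one binary network.

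## 4. Proof of Theorem 2

Let $R_{xy}$ be any caterpillar on $X$ with cherry $\{x,y\}$. All its non-singleton clusters contain $x$ and $y$. Hence:

> **(†)** $\mathcal B(R_{xy})$ contains every forest that separates $\{x,y\}$, and every forest having a component with leaf set $\{x,y\}$.

Write $X=\{1,\dots,n\}$.

### Part 1

Given $F_1,F_2$, choose a pair $\{x,y\}$ separated by $F_1$. If $F_2$ does not separate it, choose $z$ in another component of $F_2$. Then $F_2$ separates both $\{x,z\}$ and $\{y,z\}$, and $F_1$ separates at least one of them. So some pair is separated by both forests. Now use (†) and Theorem 1.

For $n\ge4$, take three forests, each consisting of an isolated leaf and a caterpillar on the other leaves:

- isolated leaf $4$, with cherry $\{1,2\}$;
- isolated leaf $3$, with cherry $\{1,4\}$;
- isolated leaf $2$, with cherry $\{1,3\}$.

A pair inside $\{2,3,4\}$ is unseparated in one of these forests and is a cluster in none. Every other pair is unseparated in at least two and is a cluster in at most one. Thus no pair is admissible for all three. Every binary tree $R$ on $X$ has a cherry, so the family is not realizable.

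### Part 2

The exponential generating function of rooted binary phylogenetic trees is
$$t(z)=1-\sqrt{1-2z}=\sum_{i\ge1}(2i-3)!!\,\frac{z^i}{i!}.$$
A forest separating two specified leaves consists of a tree containing the first, a tree containing the second, and a set of further trees. With $z$ marking the unspecified leaves, its generating function is
$$t'(z)^2e^{t(z)}=\frac{e^{t(z)}}{1-2z}.$$
So $s_j$ counts the forests on $j$ leaves that separate a specified pair.

Order the internal vertices of $R$ as $v_1,\dots,v_{n-1}$, with children before parents. For $F\in\mathcal B(R)$, let $i$ be least such that $F$ separates $C_R(v_i)$. Then $C_R(v_1),\dots,C_R(v_{i-1})$ are clusters of $F$.

The maximal sets among these clusters and the singletons partition $X$ into $n-i+1$ blocks. On each block, $F$ and $R$ have the same subtree. Contract these subtrees to leaves. The result is a forest on $n-i+1$ leaves that separates the two blocks belonging to the children of $v_i$. Together with $i$, it determines $F$. Therefore
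$$|\mathcal B(R)|\le\sum_{i=1}^{n-1}s_{n-i+1}=M_n.$$

If $R$ is a caterpillar, every later cluster $C_R(v_j)$, $j>i$, contains $C_R(v_i)$. So every forest counted by $s_{n-i+1}$ expands to a member of $\mathcal B(R)$ with least index $i$, and equality holds. By Theorem 1, the maximum number of base forests is exactly $M_n$.

By monotone convergence, $\sum_i f_i/(2^i i!)=e^{t(1/2)}=e$. Hence
$$M_n\sim s_n\sim e\,2^{n-2}(n-2)!.$$

To count all forests, put $u=\sqrt{1-2z}$ and write
$$e^{t(z)}=e\cosh u-e\,u\,\frac{\sinh u}{u}.$$
Both $\cosh u$ and $(\sinh u)/u$ are entire functions of $z$, and the latter equals 1 at $z=1/2$. Standard singularity analysis [11, Chapter VI] gives $f_n\sim e\,(2n-3)!!$. Removing the single trees, the number of forests on $X$ is
$$f_n-(2n-3)!!\sim(e-1)\frac{2^{n-1}(n-1)!}{\sqrt{\pi n}}.$$
Dividing gives the stated proportion.

### Part 3

By Theorem 1, we must find the least number of sets $\mathcal B(R)$ covering all forests.

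*Upper bound.* Use the $n-2$ trees $R_{12}$ and $R_{3j}$ for $4\le j\le n$. A forest separating none of their cherries has components with leaf sets $\{1,2\}$ and $\{3,\dots,n\}$. So (†) shows that every forest is covered.

For $n=6$, use $R_{12},R_{34},R_{56}$. If a forest separates none of these three pairs, one of them is the leaf set of a component. Again (†) applies.

*Lower bound.* Take $p\le n-3$ trees and choose a cherry from each. Let $G$ be the graph on $X$ with these pairs as edges. It has at least three components.

Call a set *good* if it is a singleton or contains a non-adjacent pair. We try to partition $X$ into two good sets, each a union of components of $G$.

- If some component is good, take that component and its complement.
- If there are at least four components, take the union of two and its complement.
- Otherwise there are exactly three components, each complete with at least two vertices. Since $G$ has at most $n-3$ edges, it is acyclic. So each component is one edge, which forces $(n,p)=(6,3)$.

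Thus the partition exists unless $(n,p)=(6,3)$. On each of its non-singleton parts, put a caterpillar whose cherry is a non-edge of $G$. In the resulting two-component forest, every edge of $G$ is unseparated and is not a cluster. This forest lies in none of the $p$ sets $\mathcal B(R)$. ∎

## 5. Proof of Theorem 3

Let $H$ and $O$ be the sets of hybrids and omnians, so that $k=|H|-|O|$. There are $|V|-2-|H|$ tree vertices. Each of the $|V|-n-|O|$ non-leaf vertices outside $O$ has a tree vertex as a child, and these children are distinct. Hence $k\le n-2$.

The next lemma restates the colouring description from [1, 2] in the form we need.

**Lemma 9.** *A network with two roots is proper forest-based if and only if there is a map $c:V\to\{0,1\}$ such that:*

- *(a) each tree vertex has the colour of its parent;*
- *(b) the two parents of each hybrid have different colours;*
- *(c) each omnian has a child of its own colour.*

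*Proof.* In a subdivision forest with two trees, the roots are the two roots of $N$. Every other vertex has exactly one parent in its own tree. Colouring by trees gives (a)–(c).

Conversely, under (a)–(c), the monochromatic arcs give every non-root exactly one parent and every non-leaf a child. They form a spanning forest with two trees and leaf set $X$. A connected network with two roots contains a hybrid, so both colours occur by (b). Thus the two trees are the colour classes, and all other arcs go between them. ∎

### Part 1: the algorithm

We use a version of the graph $\mu(N)$ from [1, Section 5]. For binary networks, its paths and cycles correspond to Hayamizu's zig-zag trails [7]. Reductions to 2-SAT were used for related problems in [3, 8].

Let $P$ be the multigraph on the non-leaf vertices of $N$ with one edge for each hybrid $h$, joining the parents of $h$. Under (b), the hybrid $h$ has the colour of exactly one end of this edge. Say that the edge *serves* that end. Condition (c) says that every omnian is served.

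**Pruning.** Apply the following rules for as long as possible.

- If a remaining omnian has degree zero, reject and output the empty list.
- If a remaining omnian $v$ has exactly one edge $h$, record the equation $c(h)=c(v)$, and delete $v$ and this edge from $P$.

The second rule is valid because the edge must serve $v$, and then cannot serve its other end. Pruning takes linear time and preserves the number of edges minus the number of omnians.

Suppose we have not rejected. Given (a), (b) and the recorded equations, it remains to require that each remaining omnian is served by a remaining edge.

For a remaining component $K$, let $\varepsilon(K)$ be its number of edges minus its number of omnians. With $d$ denoting degree after pruning,
$$2\varepsilon(K)=\sum_{v\in K\cap O}(d(v)-2)+\sum_{v\in K\setminus O}d(v).\tag{1}$$
All terms are non-negative, and $\sum_K\varepsilon(K)=k$. In particular, pruning must reject if $k<0$. There are three kinds of component.

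**Components without omnians.** These impose no further condition.

**Components with an omnian and $\varepsilon(K)=0$.** By (1), $K$ is a cycle of omnians, possibly of length two. It has equally many edges and vertices, so all its vertices are served if and only if each is served exactly once. Equivalently,
$$c(h)\ne c(h')\quad\text{for the two edges }h,h'\text{ at each vertex of }K.$$
Record these inequalities.

**Components with an omnian and $\varepsilon(K)>0$.** There are at most $k$ of these. In each, guess the colour of one vertex. By (b), propagation along a spanning tree determines the colours of all its vertices. Record these colours as unit clauses.

For an omnian $v$ in such a component, being served is now a clause with $d(v)$ literals, each of the form "$c(h)$ equals the known colour of $v$". Divide the literals into $\lceil d(v)/2\rceil$ groups of size at most two. Guess a group containing a true literal, and record its disjunction.

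**The formulas.** For each sequence of guesses, conditions (a), (b) and the recorded constraints form a 2-CNF formula in the variables $c(v)$, $v\in V$. Its size is $O(|V|)$, since all indegrees are at most two. A colouring satisfies (a)–(c) exactly when it satisfies one of these formulas.

We have $\lceil d/2\rceil\le2^{d-2}$ for $d\ge2$. By (1), the number of formulas is therefore at most $2^k\cdot2^{2k}=8^k$. If $N$ is binary, every remaining omnian has degree two, so there are at most $2^k$ formulas. Each can be built and tested in linear time [9]. This proves part 1.

### Part 2: hardness

Membership in NP follows from Lemma 9. We reduce from Not-All-Equal 3-SAT, a variant of which is also used in [3]. An instance is a list of triples of literals. It asks for an assignment under which no triple has all its values equal.

A *stem* is a directed path ending in a new leaf, each of whose non-leaf vertices has exactly one further outgoing arc. Each time we draw an arc from a stem, we use a fresh non-leaf vertex of it; this determines its length. To *oppose* two stems, add a hybrid with one incoming arc from each and a new leaf as its child.

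Construct a network as follows.

1. Create stems $S_0,S_1$. Their first vertices are the two roots.
2. For each variable $x$ and each literal $\ell\in\{x,\neg x\}$, create a hybrid with incoming arcs from $S_0$ and $S_1$. Its child is the first vertex of a new stem $S_\ell$. Oppose $S_x$ and $S_{\neg x}$.
3. For each triple $(\ell_1,\ell_2,\ell_3)$, create a tree vertex $v$ with an incoming arc from $S_{\neg\ell_1}$ and two hybrid children $h_2,h_3$. For $i=2,3$, draw the other incoming arc of $h_i$ from $S_{\ell_1}$. Let the child of $h_i$ start a new stem, and oppose this stem and $S_{\neg\ell_i}$.

The result is connected, acyclic and binary, has two roots, and has size linear in the instance. Its only omnians are the vertices $v$ from step 3.

Suppose that $c$ satisfies (a)–(c). By (a), every stem is monochromatic, and it has the colour of the hybrid above it if there is one. By (b), opposed stems have different colours. So the colours of the stems $S_\ell$ define a truth assignment. Identifying literals with their values, step 3 forces
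$$c(v)=\neg\ell_1,\qquad c(h_2)=\ell_2,\qquad c(h_3)=\ell_3.$$
Condition (c) at $v$ says precisely that $\ell_2\ne\ell_1$ or $\ell_3\ne\ell_1$. Thus the assignment is not-all-equal.

Conversely, take a not-all-equal assignment. Give $S_0$ and $S_1$ different colours. Give each $S_\ell$, and the hybrid above it, the value of $\ell$. Colour $v,h_2,h_3$ as displayed, and give the stem below $h_i$ the colour of $h_i$. Give each opposing hybrid and its leaf colour 0. Then (a)–(c) hold. This proves NP-completeness.

Finally, the standard reduction from 3-SAT to Not-All-Equal 3-SAT has linear size. It replaces a clause $a\vee b\vee d$ by the triples $(a,b,y)$ and $(\neg y,d,z)$, with a fresh variable $y$ for each clause and one global variable $z$. By the sparsification lemma [10], ETH excludes algorithms for 3-SAT that are subexponential in the number of variables plus clauses. It therefore excludes time $2^{o(|V|)}$ here. Since $k\le|V|$, it also excludes time $2^{o(k)}|V|^{O(1)}$. ∎
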